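# Exact Unitary Averaging of States on Type III Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that on a separable factor of type $\mathrm{III}_\lambda$, $0<\lambda\leqslant1$, every faithful normal state is a finite convex combination of unitary conjugates of any other one. At most $24$ terms are needed if $\lambda=1$, and the optimal number lies between $1/\lambda$ and $144/\lambda$ if $\lambda<1$. In type $\mathrm{III}_0$, even infinitely many terms do not suffice. As an application, we determine the factors for which all bipartite pure states can be converted exactly into each other by local operations and classical communication. In type $\mathrm{III}_1$, five bits are enough.

## 1. Introduction

A classical fact in the theory of unitary mixing is that, on a separable type $\mathrm{III}$ factor, the convex hull of the unitary orbit of a normal state is norm-dense in the normal state space (see [AU, LSWW]). A. Connes and E. Størmer [CS] proved that in type $\mathrm{III}_1$ the orbit itself is dense. The recent preprint [Ord] strengthens this approximation, for faithful states, from the norm to the order. An estimate in order can be iterated, and it then expresses one state as an infinite convex series of conjugates of another. The problem we study is whether a finite sum is enough, that is, whether the closure can be removed from the classical fact. For operators in type $\mathrm{II}_1$ factors, an exact form of Dixmier's averaging theorem is due to S. Wen, J. Fang and Z. Yao [WFY]. To our knowledge, no corresponding result for states was known in any type $\mathrm{III}$ factor.

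Throughout, $\mathcal M$ is a type $\mathrm{III}$ factor with separable predual and identity $I$. For $\varphi\in\mathcal M_*$ and $A,B\in\mathcal M$, we put $(A\varphi B)(X)=\varphi(BXA)$. Our main result is the following.

**THEOREM 4.3.** *Let $\mathcal M$ be of type $\mathrm{III}_\lambda$, $0<\lambda\leqslant1$, and let $\varphi,\psi$ be faithful normal states. Then there are unitaries $U_1,\dots,U_N\in\mathcal M$ and a probability vector $(p_1,\dots,p_N)$ such that*
$$\psi=\sum_{i=1}^N p_i\,U_i\varphi U_i^*,$$
*where $N\leqslant24$ if $\lambda=1$, and $N\leqslant144/\lambda$ if $\lambda<1$.*

The dependence on $\lambda$ is optimal up to the constant, and the assumption $\lambda>0$ is necessary.

**THEOREM 5.1.** *If $0<\lambda<1$, some pair of faithful normal states requires $N\geqslant1/\lambda$. If $\lambda=0$, then for every normal state $\psi$ there is a faithful normal state $\varphi$ such that $cV\varphi V^*\leqslant\psi$ fails for every $c>0$ and every isometry $V\in\mathcal M$.*

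M. Nielsen [Nie] showed that unitary mixing governs the conversion of bipartite pure states by local operations and classical communication (LOCC). J. Crann, D. Kribs, R. Levene and I. Todorov [CKLT] extended his theorem to semifinite factors, and L. van Luijk, A. Stottmeister, R. Werner and H. Wilming [LSWW] extended it to all factors. Both extensions concern conversion up to an arbitrarily small error. By [LSWW], a factor other than $\mathbb C$ is of type $\mathrm{III}$ precisely when all pure states are interconvertible in this approximate sense. We settle the exact problem, and the answer is different.

**THEOREM 5.2.** *Let $\mathcal M$ be of type $\mathrm{III}_\lambda$, acting on a separable Hilbert space, and consider the bipartite system $(\mathcal M,\mathcal M')$.*

1. *If $\lambda=1$, every unit vector can be converted exactly into every other one by a one-way protocol with $24$ possible messages. Some pairs cannot be converted without communication.*
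2. *If $0<\lambda<1$, then $144/\lambda$ messages suffice, and some pairs require at least $(1-\lambda)/(\lambda\log(1/\lambda))$ messages.*
3. *If $\lambda=0$, then for every unit vector $\Psi$ there is a unit vector $\Phi$ that is not of the form $AB\Psi$ with $A\in\mathcal M$ and $B\in\mathcal M'$.*

Thus the one-way cost of exact conversion is at most five bits in type $\mathrm{III}_1$, and it is asymptotic to $\log_2(1/\lambda)$ bits as $\lambda\to0$. In type $\mathrm{III}_0$, some conversions cannot succeed exactly even with small probability.

We do not determine the optimal number of terms in type $\mathrm{III}_1$. It is at least two, and we propose the following.

**Conjecture 1.1.** *If $\lambda=1$, Theorem 4.3 holds with $N=2$.*

The proof has two steps. We first cut down projections until a corner of the given state is exactly an infinite direct sum. We then pass the error of an approximate solution from each summand to the next. Since the summands are orthogonal, all these corrections are made by the same few unitaries. The first step is an analogue, for densities of states, of the cutting lemmas of D. Hadwin, M. Ma and J. Shen [HMS, Section 2.3] for bounded operators. The second is in the spirit of the telescoping argument of T. Fack and P. de la Harpe [FH] for commutators.

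Section 2 fixes notation and records the elementary averaging operations. Section 3 contains the approximation results and the cutting lemma. We prove Theorem 4.3 in Section 4, and Theorems 5.1 and 5.2 in Section 5.

## 2. Preliminaries

### 2.1. Densities and Modular Groups

Our reference for modular theory is [Tak]. Unless stated otherwise, a *functional* is a nonzero normal positive functional on $\mathcal M$. We write $|\alpha|=\alpha(I)$ for its mass, $s(\alpha)$ for its support, and $h_\alpha$ for its density in Haagerup's space $L^1(\mathcal M)$.

For faithful $\varphi,\psi$, put $\sigma_t^{\varphi,\psi}(X)=h_\varphi^{it}Xh_\psi^{-it}$ and $\sigma^\psi=\sigma^{\psi,\psi}$. If $t\mapsto\sigma_t^{\varphi,\psi}(X)$ has an entire extension, then
$$h_\varphi^wX=\sigma^{\varphi,\psi}_{-iw}(X)\,h_\psi^w\qquad(w\geqslant0).\tag{2.1}$$
If faithful states $\psi_m$ converge in norm to a faithful state $\varphi$, then $h_{\psi_m}^{it}h_\varphi^{-it}\to I$ strongly for each $t$.

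### 2.2. Averages of Copies

A *copy* of $\alpha$ is a functional $\beta=V\alpha V^*$ with $V^*V=s(\alpha)$. In this case we write $\alpha\cong\beta$. Since all nonzero projections are equivalent, $\alpha$ has a copy with any prescribed nonzero support. Hence a countable family with summable masses has a direct sum $\bigoplus_k\alpha_k$, namely a sum of copies with orthogonal supports. It is unique up to $\cong$. We put $\beta^{(2)}=\frac12\beta\oplus\frac12\beta$.

**Definition 2.1.** We write $\alpha\to_n\beta$ if $\beta$ is the arithmetic mean of $n$ copies of $\alpha$, each with support $s(\beta)$.

This relation depends only on the $\cong$-classes of $\alpha$ and $\beta$, and $\alpha\to_n\alpha$ for every $n$. If $\alpha$ and $\beta$ are faithful, the copies are unitary conjugates of $\alpha$.

**Lemma 2.2.** *The following statements hold.*

1. *If $\alpha\to_n\beta\to_m\gamma$, then $\alpha\to_{nm}\gamma$.*
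2. *If $\alpha_k\to_n\beta_k$ for every $k$ and the masses are summable, then $\bigoplus_k\alpha_k\to_n\bigoplus_k\beta_k$.*
3. *If $s(\alpha)=P+Q$ with nonzero projections $P,Q$, then $\alpha\to_2P\alpha P\oplus Q\alpha Q$.*
4. *If $s(\alpha)=s(\beta)$, then $\alpha\oplus\beta\to_2(\alpha+\beta)^{(2)}$.*

*Proof.* For (1), compose the partial isometries. For (2), take their direct sums. For (3), average $\alpha$ with $(P-Q)\alpha(P-Q)$. For (4), average $\alpha\oplus\beta$ with $\beta\oplus\alpha$. ∎

### 2.3. Factors of Type $\mathrm{III}_\lambda$

Let $0<\lambda<1$. We use the discrete decomposition in the following form; see [Con, Section 4] and [CT, Section I.2].

There are a type $\mathrm{II}_\infty$ subfactor $\mathcal N$ with trace $\tau$, a faithful normal conditional expectation $\mathbb E\colon\mathcal M\to\mathcal N$, and a unitary $U\in\mathcal M$ such that $\operatorname{Ad}U$ commutes with $\mathbb E$ and $\tau\circ\operatorname{Ad}U=\lambda^{-1}\tau$. For integrable $h\in\mathcal N_+$, put $\omega_h=\tau(h\,\mathbb E(\cdot))$. Every functional is a copy of some $\omega_h$ with $\lambda s(h)\leqslant h\leqslant s(h)$.

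Note that $U\omega_hU^*=\omega_{\lambda UhU^*}$. This operation, which we call the *shift*, multiplies the norm of $h$ by $\lambda$ and the trace of its support by $1/\lambda$. Also, $s(h)$ has subprojections of every smaller trace that commute with $h$, and each of them splits $\omega_h$ as a direct sum.

**Lemma 2.3.** *Let $\gamma$ be a functional and $E\in\mathcal N$ a nonzero finite projection. Then $\gamma\cong\omega_g$ for some $g\in\mathcal N_+$ with $s(g)=E$ and $\|g\|\leqslant\lambda^{-2}|\gamma|/\tau(E)$.*

*Proof.* Write $\gamma\cong\omega_h$ as above. Then $r=\tau(s(h))\leqslant|\gamma|/\lambda$. Choose $j\in\mathbb Z$ with $\lambda^{-j}r\leqslant\tau(E)<\lambda^{-j-1}r$. Shift $h$ exactly $j$ times, and shift a suitable direct summand once more, so that the traces of the supports add up to $\tau(E)$. Move the pieces under $E$ by partial isometries of $\mathcal N$. The resulting density has support $E$ and norm at most $\lambda^j<\lambda^{-1}r/\tau(E)$. ∎

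## 3. Approximation in Order

### 3.1. The Type $\mathrm{III}_1$ Case

The order estimate in Proposition 3.2 is not new; see [Ord]. We also need control of the densities themselves, so we give a complete proof.

**Lemma 3.1.** *Let $\psi$ be a faithful normal state, $\xi=h_\psi^{1/2}$, and $r>0$. There is $\delta>0$ with the following property. For every unitary $V$ with $\|V\psi V^*-\psi\|<\delta$, there is a selfadjoint entire element $K$ such that*
$$\|\sigma_z^\psi(K)-K\|\leqslant\pi(e^{r|z|}-1)\quad(z\in\mathbb C),\qquad\|(V-e^{iK})\xi\|+\|(V-e^{iK})^*\xi\|<r.$$

*Proof.* Otherwise there are counterexamples $V_m$ with $\|V_m\psi V_m^*-\psi\|\to0$. Fix a free ultrafilter $\mathcal U$. The bounded sequences $(X_m)$ with $\lim_{\mathcal U}\|X_m\xi-\xi X_m\|=0$ form a $C^*$-algebra $\mathcal C$, on which $\lim_{\mathcal U}\psi(X_m)$ is a tracial state. Let $\|\cdot\|_2$ be the associated seminorm.

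By the Powers–Størmer inequality, $V=(V_m)$ lies in $\mathcal C$. Choose a continuous function $f\colon\mathbb T\to[-\pi,\pi]$ with $e^{if(\zeta)}=\zeta$ outside an arc of small spectral measure. Then $L=f(V)$ satisfies $\|V-e^{iL}\|_2<r/2$.

Let $F$ be the Fejér kernel with $\widehat F(s)=\max\{0,1-|s|/r\}$, and put
$$K_m=\int F(t)\,\sigma_t^\psi(L_m)\,dt.$$
Then $K_m$ is selfadjoint, $\|K_m\|\leqslant\pi$, and its Arveson spectrum lies in $[-r,r]$. Bernstein's inequality and Taylor's formula give the first estimate for $K_m$.

Let $\Delta$ be the modular operator of $\psi$. We have $K_m\xi=\widehat F(\log\Delta)L_m\xi$ and $\Delta^{1/2}L_m\xi=\xi L_m$. Since $1-\widehat F(\log x)\leqslant C|1-x^{1/2}|$ for a constant $C$,
$$\|(L_m-K_m)\xi\|\leqslant C\|L_m\xi-\xi L_m\|.$$
As $L_m-K_m$ is selfadjoint, it follows that $K=(K_m)\in\mathcal C$ and $\|K-L\|_2=0$. Hence $\|V-e^{iK}\|_2=\|(V-e^{iK})^*\|_2<r/2$. So the second estimate holds for some $m$, a contradiction. ∎

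**Proposition 3.2.** *Let $\mathcal M$ be of type $\mathrm{III}_1$, let $\varphi,\psi$ be faithful normal states, and let $0<\varepsilon<1$. Then there are a unitary conjugate $\psi'$ of $\psi$ and operators $G_{1/2},G_1\in\mathcal M$ such that*
$$h_\varphi^w=G_wh_{\psi'}^w,\qquad\|G_w-I\|\leqslant\varepsilon\qquad(w=\tfrac12,1).$$
*In particular, $(1-\varepsilon)^2\psi'\leqslant\varphi\leqslant(1+\varepsilon)^2\psi'$.*

*Proof.* Put $\Gamma(x)=\exp(\pi(e^{rx}-1))-1$, where $r>0$ is so small that $\Gamma(1)\leqslant\varepsilon$. For $m\geqslant1$, let $r_m=2^{-m}r$, and let $\delta_m$ be given by Lemma 3.1 for $r_m$. We may assume that $\delta_m$ decreases and $\delta_m\leqslant r_m^2$.

By [CS], there are unitaries $U_m$ such that $\psi_m=U_m\psi U_m^*$ satisfies $\|\psi_m-\varphi\|<\delta_m/2$. Lemma 3.1 applies to $V_m=U_m^*U_{m+1}$ and gives an element $K_m$. Put
$$W_m=e^{-iK_{m-1}}\cdots e^{-iK_1},\qquad Y_m=U_mW_m.$$
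For selfadjoint $K$ and arbitrary $D$, we have $\|e^{-i(K+D)}-e^{-iK}\|\leqslant e^{\|D\|}-1$. Since $\sum_m(e^{r_mx}-1)\leqslant e^{rx}-1$ for $x\geqslant0$, we obtain
$$\|\sigma_z^\psi(W_m)-W_m\|\leqslant\Gamma(|z|)\qquad(z\in\mathbb C).\tag{3.1}$$

Now $Y_{m+1}-Y_m=U_m(V_m-e^{iK_m})W_{m+1}$ and $W_{m+1}\xi=\xi\,\sigma^\psi_{i/2}(W_{m+1})$. Therefore
$$\|(Y_{m+1}-Y_m)\xi\|\leqslant(1+\Gamma(\tfrac12))\,r_m,$$
$$\|(Y_{m+1}-Y_m)^*h_\varphi^{1/2}\|^2\leqslant r_m^2+4\|\varphi-\psi_m\|\leqslant3r_m^2.$$
Thus $Y_m$ converges $*$-strongly to a unitary $Y$.

Consider the entire functions $F_m(z)=U_m\sigma_z^\psi(W_m)$. For real $t$,
$$F_m(t)=h_{\psi_m}^{it}h_\varphi^{-it}\,\sigma_t^{\varphi,\psi}(Y_m)\longrightarrow\sigma_t^{\varphi,\psi}(Y)$$
strongly. By (3.1) and Vitali's theorem, $\sigma_t^{\varphi,\psi}(Y)$ has an entire extension, and $\|\sigma_z^{\varphi,\psi}(Y)-Y\|\leqslant\Gamma(|z|)$.

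By (2.1), we may take $\psi'=Y\psi Y^*$ and $G_w=\sigma^{\varphi,\psi}_{-iw}(Y)Y^*$. The last assertion follows from $h_\varphi=h_{\psi'}^{1/2}G_{1/2}^*G_{1/2}h_{\psi'}^{1/2}$. ∎

### 3.2. Approximate Averaging

In the rest of Section 3 and in Section 4, $\mathcal M$ is of type $\mathrm{III}_\lambda$ with $0<\lambda\leqslant1$, and
$$n=1\ \text{ if }\lambda=1,\qquad n=2\lceil1/\lambda\rceil+2\ \text{ if }\lambda<1.$$

The next lemma is a variant of the construction of tight fusion frames in [CFMWZ].

**Lemma 3.3.** *Let $\lambda<1$, and let $t\in[2,2/\lambda]$ be rational. In some matrix algebra there are $n$ projections of normalized trace $1/t$ whose arithmetic mean is $I/t$.*

*Proof.* Put $s=n/2$, and choose positive integers $J,L$ with $2J=tL$. Let $X_l=[(l-1)t,lt]$ for $1\leqslant l\leqslant L$, and $Y_j=[2j-2,2j]$ for $1\leqslant j\leqslant J$. In $\mathbb C^J\otimes\mathbb C^2$, define
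$$f_l=\sum_j\big(|X_l\cap Y_j|/t\big)^{1/2}\,e_j\otimes e_{l\bmod2}.$$
Each $Y_j$ overlaps at most two of the $X_l$, and these are consecutive. Hence the $f_l$ are orthonormal.

The projection $P$ onto their span has normalized trace $1/t$. Its $(j,j)$ block is diagonal with trace $2/t$. Its $(j,j')$ block vanishes if $|j-j'|\geqslant s$, because $s\geqslant t/2+1$.

Let $D=\operatorname{diag}(e^{2\pi ij/s})_j$, and let $S$ interchange the two basis vectors of $\mathbb C^2$. The conjugates of $P$ by $D^a\otimes S^b$, for $0\leqslant a<s$ and $b=0,1$, have mean $I/t$. ∎

**Theorem 3.4.** *If $|\alpha|=|\beta|$ and $\varepsilon>0$, then $\alpha\to_n\beta'$ for some $\beta'$ with $e^{-\varepsilon}\beta\leqslant\beta'\leqslant e^\varepsilon\beta$.*

*Proof.* For $\lambda=1$, apply Proposition 3.2 to normalized faithful copies.

Let $\lambda<1$, and write $\alpha\cong\omega_h$ and $\beta\cong\omega_k$ as in Section 2.3. Changing $\alpha$ and $\beta$ slightly in order preserves their supports and changes the averages slightly in order. So we may assume that $h$ and $k$ have finite spectrum. Then $\alpha$ and $\beta$ split into finitely many pairs of summands with equal masses, whose densities are multiples of projections.

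By Lemma 2.2(2), we may therefore assume that $h=cP$ and $k=c'E$ for projections $P,E$. After shifting $h$, we have $t_0=c/c'\in[2,2/\lambda)$.

Let $t\in(t_0,2/\lambda)$ be rational. The type $\mathrm{II}_1$ factor $E\mathcal NE$ contains every matrix algebra unitally. By Lemma 3.3, there are projections $P_1,\dots,P_n\leqslant E$ of trace $\tau(E)/t$ with mean $E/t$. Since $\tau(P)=\tau(E)/t_0$, we have
$$\alpha\cong\omega_{cP_i}\oplus\gamma,\qquad|\gamma|=c'\tau(E)(1-t_0/t).$$
By Lemma 2.3, $\gamma\cong\omega_{g_i}$ with $s(g_i)=E-P_i$ and $\|g_i\|\leqslant2\lambda^{-2}c'(1-t_0/t)$.

The functionals $\omega_{cP_i+g_i}$ are copies of $\alpha$ with support $E$. Their mean has density $(c/t)E+\frac1n\sum_ig_i$, which tends to $c'E$ in norm as $t\downarrow t_0$. ∎

**Corollary 3.5.** *If $|\alpha|\leqslant|\beta|/(4n)$, then $\alpha$ has a copy $\alpha'$ with $s(\alpha')=s(\beta)$ and $\alpha'\leqslant\frac12\beta$.*

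*Proof.* Apply Theorem 3.4 to $\alpha$ and $(|\alpha|/|\beta|)\beta$ with $e^\varepsilon=2$, and keep one of the $n$ copies. ∎

### 3.3. Cutting a State into Orthogonal Pieces

A state on a type $\mathrm{III}_1$ factor may have trivial centralizer [MV], and then it is not a direct sum. Nevertheless, it has a corner that is an infinite direct sum.

**Lemma 3.6.** *For every functional $\varphi$, there is a sequence of mutually orthogonal nonzero projections $Q_l\leqslant s(\varphi)$ such that $Q_l\varphi Q_{l'}=0$ whenever $l\ne l'$.*

*Proof.* It suffices to find two such projections $Q,Q'$, since we can then repeat the construction with $Q'\varphi Q'$. For $\lambda<1$, write $\varphi\cong\omega_h$ and take projections commuting with $h$.

Let $\lambda=1$. We may assume that $\varphi$ is a faithful state. Write $\mathcal M=\mathcal M_0\otimes M_3(\mathbb C)$, and let $\psi=\chi\otimes\operatorname{Tr}(D\,\cdot)$ be a faithful normal state, where $D$ is diagonal with distinct entries. By Proposition 3.2, after conjugating $\varphi$ we have $h_\varphi=Gh_\psi$, with $\|G-I\|$ as small as we wish.

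Let $\zeta=(1,1,1)^{\mathsf T}$, and let $Q\in M_3(\mathbb C)$ be the projection onto $\mathbb C\zeta$. The matrix with columns $\zeta,D\zeta,D^2\zeta$ is invertible. Hence the matrix $Y\in M_3(\mathcal M_0)$ with columns $\zeta,GD\zeta,D^2\zeta$ is invertible when $\|G-I\|$ is small.

Let $Q'$ be the right support of $e_{33}Y^{-1}$. Then $Q'\ne0$, and $Q'$ annihilates the first two columns of $Y$. Thus $Q'Q=0$ and $Q'GDQ=0$. By (2.1),
$$Q'h_\varphi Q=Q'GDQD^{-1}h_\psi=0.\qquad∎$$

## 4. The Exact Averaging Theorem

We first show that any functional of smaller mass can be extracted exactly from an infinite direct sum.

**Lemma 4.1.** *Let $\alpha$ be a direct sum of infinitely many functionals, and let $|\rho|<|\alpha|$. Then $\alpha\to_{2n}\rho\oplus\gamma$ for some functional $\gamma$.*

*Proof.* Grouping consecutive summands, write $\alpha=\bigoplus_{j\geqslant0}\mu_j$ with
$$|\mu_1|<|\rho|<|\mu_0|,\qquad|\mu_{j+1}|\leqslant\tfrac12|\mu_j|\quad(j\geqslant1).$$
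Put $x_0=|\rho|$, and $x_j=\frac12|\mu_j|$ for $j\geqslant1$. Then $x_{j+1}<x_j<|\mu_j|$. Define $t_j\in(0,1)$ by
$$x_j=t_j|\mu_j|+(1-t_j)x_{j+1}.$$
Note that $t_j\geqslant\frac14$ for $j\geqslant1$.

Starting from $\rho_0=\rho$, we construct functionals $\rho_j$ with support $s(\rho)$ and mass $x_j$. Suppose $\rho_j$ is given. Apply Theorem 3.4 to $\mu_j$ and $(|\mu_j|/x_j)\rho_j$. Since $t_j|\mu_j|<x_j$, we obtain $\mu_j'$ such that
$$\mu_j\to_n\mu_j',\qquad s(\mu_j')=s(\rho),\qquad t_j\mu_j'\leqslant c_j\rho_j\ \text{ for some }c_j<1.$$
Then $\rho_{j+1}=(\rho_j-t_j\mu_j')/(1-t_j)$ has the required support and mass.

Put $p_j=t_j\prod_{i<j}(1-t_i)$. The products tend to zero, so $\sum_jp_j=1$ and $\rho=\sum_jp_j\mu_j'$.

Choose partial isometries $S_j$ with initial projection $s(\rho)$ and orthogonal ranges. By Lemma 2.2(2),
$$\alpha\to_n\alpha'=\sum_jS_j\mu_j'S_j^*.$$
The operator $W=\sum_jp_j^{1/2}S_j$ satisfies $W^*W=s(\rho)$ and $W^*\alpha'W=\rho$. Thus $P=WW^*\leqslant s(\alpha')$ and $P\alpha'P\cong\rho$. Comparing masses shows that $P\ne s(\alpha')$. Now apply Lemma 2.2(3). ∎

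Next we remove the uncontrolled remainder $\gamma$ by passing it along a sequence of summands.

**Proposition 4.2.** *For every faithful normal state $\varphi$, there are numbers $\delta_k>0$, $k\geqslant1$, such that $\varphi\to_{8n}\omega$ for every state of the form*
$$\omega=\rho\oplus\bigoplus_{k\geqslant1}\beta_k^{(2)},\qquad0<|\beta_k|\leqslant\delta_k.$$

*Proof.* Take the projections of Lemma 3.6, omit one of them, and index the others as $Q_{kj}$ with $k,j\geqslant1$. Put
$$m_k=\sum_j\varphi(Q_{kj}),\qquad\delta_k=\tfrac12\min\{m_k,m_{k+1}\}.$$
Given $\omega$, define
$$\varepsilon_k=\frac{|\beta_k|}{4n},\qquad x_{k+1}=|\beta_k|-\varepsilon_k+\varepsilon_{k+1}\qquad(k\geqslant1).$$
Then $0<x_k\leqslant m_k$ for $k\geqslant2$.

The relations in Lemma 3.6 pass to subprojections. Since $\mathcal M$ is diffuse, we can replace the $Q_{kj}$ by nonzero subprojections so that $\sum_j\varphi(Q_{kj})=x_k$ for every $k\geqslant2$. Apply Lemma 2.2(3) with the projection $Q=\sum_{k,j}Q_{kj}$. This gives
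$$\varphi\to_2\bigoplus_{k\geqslant1}\alpha_k,\tag{4.1}$$
where $\alpha_k=\bigoplus_jQ_{kj}\varphi Q_{kj}$ for $k\geqslant2$, and $\alpha_1$ is the corresponding sum together with $(I-Q)\varphi(I-Q)$.

Each $\alpha_k$ is an infinite direct sum. We have $|\alpha_k|=x_k$ for $k\geqslant2$. Since $\sum_{k\geqslant2}x_k=\sum_k|\beta_k|-\varepsilon_1$, we also have $|\alpha_1|=|\rho|+\varepsilon_1$.

Starting from $\rho_1=\rho$, we construct $\rho_k$ with $|\rho_k|=|\alpha_k|-\varepsilon_k$. Suppose $\rho_k$ is given. Lemma 4.1 yields
$$\alpha_k\to_{2n}\rho_k\oplus\gamma_k,\qquad|\gamma_k|=\varepsilon_k.$$
By Corollary 3.5, we may replace $\gamma_k$ by a copy with $s(\gamma_k)=s(\beta_k)$ and $\gamma_k\leqslant\frac12\beta_k$. Put $\rho_{k+1}=\beta_k-\gamma_k$. Its support is $s(\beta_k)$, and its mass is $x_{k+1}-\varepsilon_{k+1}$, as required.

By Lemma 2.2(2) and (4),
$$\bigoplus_k\alpha_k\ \to_{2n}\ \rho\oplus\bigoplus_{k\geqslant1}(\gamma_k\oplus\rho_{k+1})\ \to_2\ \rho\oplus\bigoplus_{k\geqslant1}\beta_k^{(2)}.$$
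Together with (4.1), this proves the proposition. ∎

It remains to write an arbitrary faithful state as a convex combination of three states of this form.

**Theorem 4.3.** *Let $\mathcal M$ be of type $\mathrm{III}_\lambda$, $0<\lambda\leqslant1$, and let $\varphi,\psi$ be faithful normal states. Then $\psi$ is a convex combination of $N$ unitary conjugates of $\varphi$, where $N\leqslant24$ if $\lambda=1$, and $N\leqslant144/\lambda$ if $\lambda<1$.*

*Proof.* There is a faithful state $\psi_0=\psi_1+\psi_2+\psi_3$, whose summands have mutually orthogonal nonzero supports $Q_1,Q_2,Q_3$, such that $\eta=\psi-\psi_0$ satisfies
$$-\tfrac18\psi_0\leqslant\eta\leqslant\tfrac18\psi_0.$$
For $\lambda=1$ this follows from Proposition 3.2. For $\lambda<1$ we can take $\psi_0=\psi$, by Section 2.3.

For $i=1,2,3$, define
$$\eta_i=(I-Q_i)\eta(I-Q_i)-\tfrac12\sum_{j\ne i}Q_j\eta Q_j.$$
Then $\eta_1+\eta_2+\eta_3=\eta$ and $\eta_i\geqslant-\frac3{16}\sum_{j\ne i}\psi_j$.

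Let $\delta_k$ be given by Proposition 4.2, and put $c=\frac3{16}\min_j|\psi_j|$. Choose $\kappa=\bigoplus_k\beta_k^{(2)}$ with
$$0<|\beta_k|\leqslant c\,\delta_k,\qquad|\kappa|\leqslant\min_j|\psi_j|/(8n).$$
By Corollary 3.5, $\kappa$ has copies $\kappa_j\leqslant\frac14\psi_j$ with support $Q_j$. Put
$$\rho_i=\tfrac12\sum_{j\ne i}(\psi_j-\kappa_j)+\eta_i,\qquad\omega_i=\rho_i+\kappa_i.$$
The functional $\rho_i$ is supported under $I-Q_i$, and $\rho_i\geqslant\frac3{16}\sum_{j\ne i}\psi_j$. Hence $\omega_i\cong\rho_i\oplus\kappa$ is faithful, and $|\omega_i|\geqslant c$. Moreover,
$$\omega_1+\omega_2+\omega_3=\psi_0+\eta=\psi.$$

Proposition 4.2 applies to each state $\omega_i/|\omega_i|$, which is therefore a mean of $8n$ unitary conjugates of $\varphi$. So we may take $N=24n$. This equals $24$ if $\lambda=1$. If $\lambda<1$, it is at most $48(1/\lambda+2)\leqslant144/\lambda$. ∎

**Remark 4.4.** Passing to faithful copies, we see that any normal state $\psi$ is a convex combination of $N$ copies of any normal state $\varphi$, each with support $s(\psi)$.

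## 5. Sharpness and Applications

### 5.1. Lower Bounds

We recall the invariant of U. Haagerup and E. Størmer [HS]. Let $\mathcal Z$ be the center of the continuous core of $\mathcal M$, let $\tilde\tau$ be the canonical trace of the core, and let $\theta$ be the dual action, so that $\tilde\tau\circ\theta_s=e^{-s}\tilde\tau$. Define
$$\widehat\alpha(Z)=\tilde\tau\big(1_{(1,\infty)}(h_\alpha)Z\big)\quad(Z\in\mathcal Z),\qquad T_s\chi=e^{-s}\chi\circ\theta_{-s}\quad(\chi\in\mathcal Z_*).$$

The map $\alpha\mapsto\widehat\alpha$ preserves mass, is constant on copies, and is additive on direct sums. Also $\widehat{e^{-s}\alpha}=T_s\widehat\alpha$. It preserves order, because $\alpha\leqslant\beta$ implies $1_{(1,\infty)}(h_\alpha)\precsim1_{(1,\infty)}(h_\beta)$. By the main theorem of [HS], every normal state $\chi$ on $\mathcal Z$ with $T_s\chi\leqslant\chi$ for all $s\geqslant0$ equals $\widehat\varphi$ for some normal state $\varphi$. Passing to a copy, we may take $\varphi$ faithful.

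If $0<\lambda<1$, put $L=\log(1/\lambda)$. We identify $\mathcal Z_*$ with $L^1(\mathbb R/L\mathbb Z)$ so that $(T_sg)(x)=e^{-s}g(x-s)$. The constant density $1/L$ and the densities
$$g_a(x)=\frac{e^{a-x}}{1-\lambda}\qquad(a\leqslant x<a+L)$$
satisfy the above condition, so they come from faithful normal states.

**Theorem 5.1.** *If $0<\lambda<1$, some pair of faithful normal states requires $N\geqslant1/\lambda$ in Theorem 4.3. If $\lambda=0$, then for every normal state $\psi$ there is a faithful normal state $\varphi$ such that no positive multiple of a copy of $\varphi$ is dominated by $\psi$.*

*Proof.* Let $0<\lambda<1$ and $0<a<L$. Choose states with $\widehat\varphi=g_a$ and $\widehat\psi=g_0$. If $0\leqslant s<L-a$, then $T_sg_a=e^ag_0>g_0$ on $(a+s,L)$. Hence $e^{-s}U\varphi U^*\leqslant\psi$ forces $s\geqslant L-a$.

In a convex combination with $N$ terms, some weight is at least $1/N$. Therefore $N\geqslant e^{-a}/\lambda$. Since $N$ is an integer, this gives $N\geqslant1/\lambda$ when $a$ is small.

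Let $\lambda=0$, and suppose that the assertion fails for $\psi$. For a normal state $\varphi$, let $c(\varphi)>0$ be the supremum of the numbers $c$ such that $c$ times a copy of $\varphi$ is dominated by $\psi$. If $c(\varphi_k)<4^{-k}$ for all $k\geqslant1$, then $c(\sum_k2^{-k}\varphi_k)\leqslant2^kc(\varphi_k)\to0$, which is impossible. So there is $s\geqslant0$ with $c(\varphi)>e^{-s}$ for every $\varphi$. Consequently, $T_s\widehat\varphi\leqslant\widehat\psi$ for every $\varphi$.

For any normal state $\nu$ on $\mathcal Z$, the state $\int_0^\infty T_t\nu\,dt$ is of the form $\widehat\varphi$. Taking the supremum over $\nu$, we obtain
$$e^{-s}\Big\|\int_0^\infty e^{-t}\theta_{-t}(Z)\,dt\Big\|\leqslant\widehat\psi(Z)\qquad(Z\in\mathcal Z_+).\tag{5.1}$$

The flow of weights of a type $\mathrm{III}_0$ factor is properly ergodic. It is therefore built over a nonatomic base under a ceiling function bounded below by some $\delta>0$ (see [Tak, Section XII.3]). Let $B_k$ be subsets of the base, of positive measure, that decrease to a null set. Let $Z_k$ be the indicator of $B_k\times[0,\delta)$.

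For $Z=Z_k$, the left side of (5.1) is at least $e^{-s}(1-e^{-\delta/2})$, while the right side tends to zero. This is a contradiction. ∎

### 5.2. Exact Conversion of Pure States

Let $\mathcal M$ act on a separable Hilbert space $\mathcal H$. Since $\mathcal M$ is of type $\mathrm{III}$, every normal state on $\mathcal M$ or on $\mathcal M'$ is a vector state.

Following [CKLT, LSWW], a *one-way protocol with $N$ messages* consists of countable families $A_{i\mu}\in\mathcal M$ and $B_{i\nu}\in\mathcal M'$, $1\leqslant i\leqslant N$, such that
$$\sum_{i,\mu}A_{i\mu}^*A_{i\mu}=I,\qquad\sum_\nu B_{i\nu}^*B_{i\nu}=I\quad\text{for each }i.$$
Only the index $i$ is communicated. The protocol *converts $\Psi$ exactly into $\Phi$* if every vector $B_{i\nu}A_{i\mu}\Psi$ lies in $\mathbb C\Phi$. The case $N=1$ means that there is no communication.

**Theorem 5.2.** *Let $\mathcal M$ be of type $\mathrm{III}_\lambda$.*

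1. *If $\lambda=1$, every unit vector can be converted exactly into every other one with $24$ messages. Some pairs cannot be converted without communication.*
2. *If $0<\lambda<1$, then $144/\lambda$ messages suffice, and some pairs require at least $(1-\lambda)/(\lambda\log(1/\lambda))$ messages.*
3. *If $\lambda=0$, then for every unit vector $\Psi$ there is a unit vector $\Phi$ that is not of the form $AB\Psi$ with $A\in\mathcal M$ and $B\in\mathcal M'$.*

*Proof.* Let $\psi,\varphi$ be the states of $\Psi,\Phi$ on $\mathcal M$, and let $\psi',\varphi'$ be their states on $\mathcal M'$.

*Upper bounds.* We follow Nielsen's construction. By Remark 4.4, $\psi=\sum_{i=1}^N\alpha_i$, where $\alpha_i=p_iV_i\varphi V_i^*$, $V_i^*V_i=s(\varphi)$ and $V_iV_i^*=s(\psi)$. Since $\alpha_i\leqslant\psi$, there is $C_i\in s(\psi)\mathcal Ms(\psi)$ with $h_{\alpha_i}^{1/2}=C_ih_\psi^{1/2}$. Moreover, $\sum_iC_i^*C_i=s(\psi)$.

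Put $A_i=V_i^*C_i$. Then $\sum_iA_i^*A_i=s(\psi)$ and $A_i\psi A_i^*=p_i\varphi$. So $A_i\Psi$ and $p_i^{1/2}\Phi$ define the same functional on $\mathcal M$. Hence there is a partial isometry $B_i\in\mathcal M'$, with initial space $\overline{\mathcal MA_i\Psi}$, such that $B_iA_i\Psi=p_i^{1/2}\Phi$.

Adjoin $I-s(\psi)$ to the first party's operators for the first message, and adjoin $I-B_i^*B_i$ to the second party's operators for message $i$. These additional operators annihilate the relevant vectors, so we obtain the required protocol.

*Lower bounds.* Consider an exact protocol with $N$ messages. Let $\psi_i'$ be the sum over $\mu$ of the functionals defined by $A_{i\mu}\Psi$ on $\mathcal M'$. Then $\psi'=\sum_i\psi_i'$. We discard the indices with $\psi_i'=0$.

Choose isometries $S_\nu\in\mathcal M'$ with orthogonal ranges. The isometry $R_i=\sum_\nu S_\nu B_{i\nu}$ maps $A_{i\mu}\Psi$ to a vector $\sum_\nu c_{\mu\nu}S_\nu\Phi$. Therefore
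$$R_i\psi_i'R_i^*=\sum_{\nu,\nu'}d_{\nu\nu'}S_\nu\varphi'S_{\nu'}^*$$
for a positive trace class scalar matrix $(d_{\nu\nu'})$. Diagonalizing this matrix gives
$$\psi_i'\cong\bigoplus_lt_l\varphi',\qquad t_l>0.\tag{5.2}$$

Let $\lambda=1$. By [MV], we may choose $\psi'$ faithful with trivial centralizer. Choose $\varphi'$ to be a direct sum of two functionals. If $N=1$, then (5.2) makes $\psi'$ a nontrivial direct sum, which is impossible.

Let $0<\lambda<1$. The factor $\mathcal M'$ is also of type $\mathrm{III}_\lambda$. Choose $\widehat{\varphi'}=1/L$ and $\widehat{\psi'}=g_0$. By (5.2), $\widehat{\psi_i'}$ is the constant $|\psi_i'|/L$. It is dominated by $g_0$, whose essential infimum is $\lambda/(1-\lambda)$. Summing over $i$ gives $1\leqslant NL\lambda/(1-\lambda)$.

*The case $\lambda=0$.* Given $\Psi$, choose $\Phi$ so that $\varphi$ is as in Theorem 5.1. Suppose that $\Phi=AB\Psi$. The functional $\alpha$ of $B\Psi$ on $\mathcal M$ satisfies $\alpha\leqslant\|B\|^2\psi$, and $\varphi=A\alpha A^*$.

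The polar decomposition of $Ah_\alpha^{1/2}$ shows that $\varphi$ is a copy of the functional with density $h_\alpha^{1/2}A^*Ah_\alpha^{1/2}$. This functional is dominated by $\|A\|^2\|B\|^2\psi$, which contradicts the choice of $\varphi$. ∎

In a protocol with finitely many rounds and countably many outcomes, each branch applies an operator of the form $AB$. Thus part (3) excludes all such protocols, however much communication they use.
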